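\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\opt}{OPT_k}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\hkcut}{\textsc{Hypergraph-$k$-Cut}\xspace}
\newcommand{\enumhkcut}{\textsc{Enum-Hypergraph-$k$-Cut}\xspace}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}}

\title{A short proof that all minimum $k$-cut-sets of a hypergraph\\ can be enumerated deterministically for fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-cut-set of a hypergraph is a set of hyperedges whose deletion leaves at least $k$ components. Beideman, Chandrasekaran, and Wang proved that, for fixed $k$, all $k$-cut-sets of minimum cost can be listed in deterministic polynomial time. Their proof uses two structural theorems, both resting on an uncrossing theorem of Chandrasekaran and Chekuri. We give a proof of under two pages whose only outside ingredient is a maximum flow algorithm. We show that if a cut costs no more than a minimum $k$-cut-set, then its hyperedges are recovered by every minimum $(S,T)$-terminal cut, for some $S$ and $T$ of size at most $2k-2$. The argument is one counting lemma, checked a hyperedge at a time, followed by one chain of inequalities. The bound $2k-2$ improves the earlier bound $2k-1$ and is best possible.
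\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a hypergraph with positive hyperedge costs\footnote{Positivity is the convention of \cite{BCW22}, and the proofs in \cite{BCW24} are written for unit costs. If a set $Z$ of hyperedges has cost zero, then any subset of $Z$ can be added to an optimum solution, so the list can be exponentially long. Running the algorithm on $G-Z$ then lists the optimum solutions up to zero-cost hyperedges: the minimum $k$-cut-sets of $G-Z$ are exactly the sets $F\setminus Z$, where $F$ is a minimum $k$-cut-set of $G$.} $c$, and let $k$ be a fixed integer with $2\le k\le |V|$. A set $F\subseteq E$ is a \emph{$k$-cut-set} if $G-F$ has at least $k$ components. Its cost is $c(F):=\sum_{e\in F}c(e)$, and $\opt$ denotes the least cost of a $k$-cut-set. The problem \hkcut asks for one $k$-cut-set of cost $\opt$, and \enumhkcut asks for all of them.

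\mypara{Partitioning formulation.}
A \emph{$k$-partition} is a partition of $V$ into $k$ non-empty parts. The hyperedges that meet at least two of its parts form a $k$-cut-set, and every minimum $k$-cut-set arises in this way. However, exponentially many partitions can give the same set, as happens when $V$ itself is the only hyperedge. An efficient enumeration must therefore find every optimum set of hyperedges without visiting every optimum partition.

\medskip
Chandrasekaran, Xu, and Yu \cite{CXY21} solved both problems in randomized polynomial time. Chandrasekaran and Chekuri \cite{CC20} then solved \hkcut deterministically. Building on their work, Beideman, Chandrasekaran, and Wang proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{BCW24}}]\label{thm:main}
For every fixed $k$, \enumhkcut can be solved in deterministic polynomial time.
\end{theorem}

The purpose of this paper is to give a short, self-contained proof of Theorem~\ref{thm:main}. The proof also lowers the run-time bound of \cite{BCW24} and yields the three main structural theorems of that paper, one of them in a stronger form.

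\subsection{Technical overview and main structural result}\label{sec:overview}

Write $n:=|V|$, $p:=\sum_{e\in E}|e|$, and $\comp{U}:=V\setminus U$. A hyperedge \emph{crosses} a set $U\subseteq V$ if it meets both $U$ and $\comp U$. Let $\delta(U)$ be the set of such hyperedges, and let $d(U):=c(\delta(U))$. We allow $U=\emptyset$ and $U=V$ in this notation. For all other $U$, we call $(U,\comp U)$ a \emph{cut}. Given disjoint non-empty sets $S,T\subseteq V$, a cut $(A,\comp A)$ is an \emph{$(S,T)$-terminal cut} if $S\subseteq A\subseteq\comp T$. It is a \emph{minimum} one if $d(A)$ is least among these.

\begin{theorem}\label{thm:structure}
Let $(U,\comp U)$ be a cut with $d(U)\le\opt$. Then there are non-empty sets $S\subseteq U$ and $T\subseteq\comp U$, each of size at most $2k-2$, such that $\delta(A)=\delta(U)$ for every minimum $(S,T)$-terminal cut $(A,\comp A)$.
\end{theorem}

Theorem~\ref{thm:main} follows at once, because a minimum $k$-cut-set is a union of $k-1$ sets $\delta(U)$ with $d(U)\le\opt$. The case $d(U)<\opt$ of Theorem~\ref{thm:structure} follows from \cite[Theorem 1.2]{BCW24}. The case $d(U)=\opt$, with $2k-1$ in place of $2k-2$, is \cite[Theorem 1.4]{BCW22}. Our contribution is the proof, together with the sharp constant.

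To prove the theorem, take a minimal set of terminals that forces the cut-set $\delta(U)$, and suppose that $q=2k-1$ of them lie in $\comp U$. By minimality, each of these is the only misplaced terminal of some set $A_i$ with $d(A_i)\le d(U)$. Let $L_j$ consist of the vertices that lie in at least $j$ of the sets $A_i$. We show that the $q$ sets $\delta(A_i)$ pay, hyperedge by hyperedge, for the $q-2$ sets $\delta(L_3),\ldots,\delta(L_q)$ and for two copies of a random $k$-cut-set. Each of these $q$ objects costs at least $d(U)$, so nothing can be left over. But a hyperedge in $\delta(A_1)\setminus\delta(U)$ does leave something over.

\mypara{Comparison with the earlier proofs.}
The proof in \cite{BCW24} has three layers. The first is the uncrossing theorem of \cite{CC20}. It takes the $A_i$ to be minimum terminal cuts and inserts them one at a time, tracking a four-term potential through a long case analysis. The second layer treats cuts cheaper than $\opt$, one side at a time, and joins the two sides by submodularity. The third treats a part of an optimum partition whose cut costs exactly $\opt$. It needs a strengthened uncrossing theorem, a containment lemma, and six further claims. The later proof in \cite{BCW22} keeps the first two layers and replaces the third by a more general theorem, proved over two sections.

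Section~\ref{sec:structure} replaces all three layers. Using all the sets $L_j$ at once removes the induction and the potential, and the $A_i$ no longer need to be minimum terminal cuts. One terminal set serves both sides of the cut. The tie $d(U)=\opt$ is simply the equality case of the same inequality.

Several ingredients are borrowed. Guessing a few terminals and computing a minimum cut between them goes back to Goldschmidt and Hochbaum \cite{GH94} and to Kamidoi, Yoshida, and Nagamochi \cite{KYN07}. Extracting the sets $A_i$ from a minimal terminal set follows \cite[Section 3]{BCW24}. Forming a $k$-partition from the private parts of $k-1$ of these sets, chosen by averaging, is from \cite{CC20}. Passing from a family of sets to its level sets $L_j$ is a standard device for submodular functions; see \cite{Lo83}. The new steps are the inequality of Lemma~\ref{lem:count}, which combines the last two ideas, and the use of its equality case.

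\mypara{Organization.}
Section~\ref{sec:algorithm} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:structure}, and Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. These two sections are the whole proof. Section~\ref{sec:further} recovers the structural theorems of \cite{BCW24} and shows that $2k-2$ is tight. Section~\ref{sec:conclusion} poses two questions.

\subsection{Related work}

\mypara{Graphs.}
Goldschmidt and Hochbaum \cite{GH94} gave the first polynomial-time algorithm for minimum $k$-cut in graphs for fixed $k$. All optimum solutions can be listed by random contraction \cite{KS96}, by divide and conquer \cite{KYN07}, or by tree packing \cite{Th08}. See \cite{LV26,Va26} for recent faster algorithms for minimum $k$-cut in graphs.

\mypara{Hypergraphs.}
For $k=2$, the hypercactus representation gives a deterministic enumeration; see Chekuri and Xu \cite{CX18}. For general $k$, random contraction shows that there are $O(n^{2k-2})$ minimum $k$-cut-sets \cite{CXY21,FPZ19}. One could combine this bound with the algorithm of \cite{CC20}, branching on the deletion or contraction of each hyperedge, to obtain Theorem~\ref{thm:main}. That route still needs the uncrossing theorem, and the contraction analysis as well. We use neither, so our argument also reproves that \hkcut is solvable in deterministic polynomial time.

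\mypara{Faster enumeration.}
Like the algorithm of \cite{BCW24}, ours has exponent $O(k^2)$. The exponent was reduced to $O(k)$ in \cite{BCW22} by divide and conquer, using the counting bound above and two structural theorems. Those two theorems follow from Theorem~\ref{thm:structure} and Corollary~\ref{cor:unique}.

\subsection{Preliminaries}

We write $[q]:=\{1,\ldots,q\}$ and assume that hyperedges are non-empty. The one outside fact needed for Theorem~\ref{thm:main} is that a minimum $(S,T)$-terminal cut of a hypergraph can be found by one maximum flow computation in a network of size $O(n+p)$ \cite{La73}. This takes deterministic strongly polynomial time, which we denote by $\tau(n,p)$. In Section~\ref{sec:further} only, we also use that $d$ is submodular: $d(A)+d(B)\ge d(A\cap B)+d(A\cup B)$ for all $A,B\subseteq V$.

\section{Enumeration Algorithm}\label{sec:algorithm}

The algorithm is given in Figure~\ref{fig:algorithm}. Ties among minimum terminal cuts may be broken arbitrarily. The next theorem implies Theorem~\ref{thm:main}.

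\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Input:} A hypergraph $G=(V,E)$ with positive costs, and an integer $k\ge2$.
\begin{enumerate}
\item For all disjoint non-empty $S,T\subseteq V$ with $|S|,|T|\le 2k-2$, compute a minimum $(S,T)$-terminal cut $(A,\comp A)$. Let $\mathcal C$ be the collection of the resulting sets $\delta(A)$.
\item Form all unions $F_1\cup\cdots\cup F_{k-1}$ with $F_1,\ldots,F_{k-1}\in\mathcal C$, repetitions allowed. Of the unions that are $k$-cut-sets, return those of least cost.
\end{enumerate}
\end{minipage}}
\caption{Listing the minimum $k$-cut-sets.}
\label{fig:algorithm}
\end{figure}

\begin{theorem}\label{thm:algorithm}
The algorithm in Figure~\ref{fig:algorithm} returns exactly the minimum $k$-cut-sets of $G$. For fixed $k$, it runs in time $O\big(n^{4k-4}\,\tau(n,p)+n^{4(k-1)^2}(n+p)\big)$.
\end{theorem}

\begin{proof}
It suffices for correctness that every minimum $k$-cut-set $F$ is formed in Step 2. Let $V_1,\ldots,V_{k-1}$ be distinct components of $G-F$. Then $\delta(V_1)\cup\cdots\cup\delta(V_{k-1})$ is a $k$-cut-set contained in $F$, so it equals $F$. Moreover $d(V_i)\le c(F)=\opt$, so $\delta(V_i)\in\mathcal C$ for each $i$ by Theorem~\ref{thm:structure}.

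Step 1 examines $O(n^{4k-4})$ pairs. Step 2 examines $|\mathcal C|^{k-1}=O(n^{4(k-1)^2})$ unions. Each can be formed, tested, and stored in a trie (to discard duplicates) in $O(n+p)$ time.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

We begin with the counting lemma. Its randomness is used only in the analysis.

\begin{lemma}\label{lem:count}
Let $q\ge 2k-2$, and let $A_1,\ldots,A_q\subseteq V$ each contain a vertex that lies in none of the others. Let $L_j$ be the set of vertices that lie in at least $j$ of these sets. For $e\in E$, put
\[
a(e):=|\{i\in[q]: e\in\delta(A_i)\}|
\qquad\text{and}\qquad
\ell(e):=|\{j: 3\le j\le q,\ e\in\delta(L_j)\}|.
\]
Then there is a random $k$-cut-set $F$ such that every $e\in E$ satisfies
\begin{align}
2\Pr[e\in F]+\ell(e)&\le a(e),\label{eq:pay}\\
\Pr[e\in F]&\le \frac{k-1}{q}\,a(e).\label{eq:union}
\end{align}
\end{lemma}

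\begin{proof}
The sets $Y_i:=A_i\setminus\bigcup_{i'\ne i}A_{i'}$ are non-empty and pairwise disjoint. Choose a $(k-1)$-element set $I\subseteq[q]$ uniformly at random, and let $F:=\bigcup_{i\in I}\delta(Y_i)$. Since $q\ge k$, the chosen sets $Y_i$ and the rest of $V$ form a $k$-partition. Hence $F$ is a $k$-cut-set.

Fix $e\in E$, write $a:=a(e)$, and let $y$ be the number of sets $Y_i$ that $e$ crosses. By the union bound, $\Pr[e\in F]\le\frac{k-1}{q}\,y$, and in particular $2\Pr[e\in F]\le\min\{y,2\}$. So it is enough to show that
\[
y\le a\qquad\text{and}\qquad \ell(e)\le a-\min\{y,2\}.
\]
Let $h$ be the number of sets $A_i$ that contain $e$. Exactly $h+a$ of the sets $A_i$ meet $e$, so each vertex of $e$ lies in at least $h$ and at most $h+a$ of them. Thus $e$ can cross $L_j$ only if $h<j\le h+a$.
\begin{itemize}
\item Suppose $y=0$. There are only $a$ such values of $j$, so $\ell(e)\le a$.
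\item Suppose $y=1$. Some vertex of $e$ lies in just one set $A_i$, so $h\le1$. Also $a\ge1$, since otherwise all vertices of $e$ would lie in the same sets $A_i$, and $e$ would cross no $Y_i$. Only indices $3\le j\le a+1$ can count towards $\ell(e)$, so $\ell(e)\le a-1$.
\item Suppose $y\ge2$. No $A_i$ meets two of $Y_1,\ldots,Y_q$, so $h=0$. Hence $e$ crosses every $A_i$ that it meets, which gives $a\ge y\ge 2$. Only indices $3\le j\le a$ can count towards $\ell(e)$, so $\ell(e)\le a-2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call $X\subseteq V$ a \emph{witness} if every $A\subseteq V$ with $A\cap X=U\cap X$ and $d(A)\le d(U)$ satisfies $\delta(A)=\delta(U)$. The set $V$ is a witness, and so is every superset of a witness. Let $X$ be an inclusion-wise minimal witness. We will show that $S:=X\cap U$ and $T:=X\setminus U$ each have size at most $2k-2$. This proves the theorem: if $S$ or $T$ is empty, add to it one vertex from its side of the cut; then every minimum $(S,T)$-terminal cut $(A,\comp A)$ has $A\cap X=U\cap X$ and $d(A)\le d(U)$.

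The sets $U$ and $\comp U$ have the same witnesses, so it is enough to bound $|T|$. Suppose that $T$ contains distinct vertices $t_1,\ldots,t_q$ with $q=2k-1$. For each $i$, some set $A_i$ shows that $X\setminus\{t_i\}$ is not a witness. This set must contain $t_i$, because $X$ is a witness. Thus
\[
A_i\cap X=S\cup\{t_i\},\qquad d(A_i)\le d(U),\qquad \delta(A_i)\ne\delta(U).
\]
The vertex $t_i$ lies only in $A_i$, so Lemma~\ref{lem:count} applies. For $3\le j\le q$, we have $L_j\cap X=S$. Since $X$ is a witness, $d(L_j)\ge d(U)$, with equality only if $\delta(L_j)=\delta(U)$. Also, $c(F)\ge\opt\ge d(U)$ for every outcome of $F$. Multiplying \eqref{eq:pay} by $c(e)$ and summing over $e$ gives the middle inequality in
\begin{equation}\label{eq:chain}
q\,d(U)\ \le\ 2\,\mathbb{E}[c(F)]+\sum_{j=3}^{q}d(L_j)\ \le\ \sum_{i=1}^{q}d(A_i)\ \le\ q\,d(U).
\end{equation}
So all three inequalities are equations. By the first, $\delta(L_j)=\delta(U)$ for $3\le j\le q$. By the second and the positivity of the costs, \eqref{eq:pay} is an equation for every hyperedge. By the third, $d(A_1)=d(U)$.

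The sets $\delta(A_1)$ and $\delta(U)$ are different and have the same cost, so there is a hyperedge $e\in\delta(A_1)\setminus\delta(U)$. It has $a(e)\ge1$ and $\ell(e)=0$. Equality in \eqref{eq:pay}, together with \eqref{eq:union}, now gives
\[
a(e)=2\Pr[e\in F]\le\frac{2k-2}{2k-1}\,a(e)<a(e),
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further Structural Theorems}\label{sec:further}

When $d(U)<\opt$, the same argument recovers the cut itself, and one terminal on each side may be prescribed.

\begin{corollary}[{\cite[Theorem 1.2]{BCW24}}]\label{cor:unique}
Let $(U,\comp U)$ be a cut with $d(U)<\opt$, and let $s\in U$ and $t\in\comp U$. Then there are sets $S\ni s$ and $T\ni t$, each of size at most $2k-2$, such that $(U,\comp U)$ is the only minimum $(S,T)$-terminal cut.
\end{corollary}

\begin{proof}
Choose $X\supseteq\{s,t\}$ minimal such that $U$ is the only set $A$ with $A\cap X=U\cap X$ and $d(A)\le d(U)$. Put $S:=X\cap U$ and $T:=X\setminus U$. By symmetry, it suffices to bound $|T|$. Suppose that $T\setminus\{t\}$ contains distinct vertices $t_1,\ldots,t_q$ with $q=2k-2$. Minimality gives sets $A_i$ with $A_i\cap X=S\cup\{t_i\}$ and $d(A_i)\le d(U)$. As before, $L_j\cap X=S$ and hence $d(L_j)\ge d(U)$ for $3\le j\le q$, so Lemma~\ref{lem:count} yields \eqref{eq:chain}. Its first inequality is now strict, because $c(F)\ge\opt>d(U)$. This is a contradiction.
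\end{proof}

A minimum $(S,T)$-terminal cut $(A,\comp A)$ is \emph{source minimal} if $A$ is inclusion-wise minimal among such cuts. The next statement is \cite[Theorem 1.3]{BCW24} with $2k-1$ improved to $2k-2$. For $k=2$ it is \cite[Theorem 1.4]{BCW24}, which has a separate proof there. The deduction uses the containment argument of \cite[Lemma 4.1]{BCW24}, which we include.

\begin{corollary}\label{cor:part}
Let $(V_1,\ldots,V_k)$ be a $k$-partition such that $\bigcup_{j\in[k]}\delta(V_j)$ is a minimum $k$-cut-set and equals $\delta(V_1)$. Then there is a non-empty set $S\subseteq V_1$ of size at most $2k-2$ with the following property. For every $T\subseteq\comp{V_1}$ that meets each of $V_2,\ldots,V_k$, the source minimal minimum $(S,T)$-terminal cut $(A,\comp A)$ has $A\subseteq V_1$ and $\delta(A)=\delta(V_1)$.
\end{corollary}

\begin{proof}
Let $(S,T_0)$ be the pair given by Theorem~\ref{thm:structure} for $U=V_1$, and let $T$ and $A$ be as in the statement. Since $A$ avoids $T$, the sets $A\cup V_1,V_2\setminus A,\ldots,V_k\setminus A$ form a $k$-partition. A hyperedge that meets two of $V_2,\ldots,V_k$ also meets $V_1$. So every hyperedge that meets two parts of the new partition crosses $A\cup V_1$, and hence $d(A\cup V_1)\ge\opt=d(V_1)$. Submodularity gives $d(A\cap V_1)\le d(A)$, so $A\subseteq V_1$ by source minimality.

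Thus $(A,\comp A)$ is an $(S,T_0)$-terminal cut with $d(A)\le d(V_1)$. By the choice of $(S,T_0)$, the least cost of such a cut is $d(V_1)$. So $(A,\comp A)$ is a minimum one, and $\delta(A)=\delta(V_1)$.
\end{proof}

Chandrasekaran and Chekuri \cite{CC20} remark that $2k-2$ is tight in their structural theorem. The same holds here.

\begin{proposition}
For every $k\ge2$, the bound $2k-2$ in Theorem~\ref{thm:structure} cannot be lowered, even for graphs with unit costs.
\end{proposition}

\begin{proof}
Take the complete bipartite graph with sides $\{x,z\}$ and $M$, where $|M|=2k-2$. A $k$-partition that separates $x$ from $z$ cuts an edge at every vertex of $M$. Any other $k$-partition cuts both edges at $k-1$ or more vertices of $M$. Hence $U:=M\cup\{x\}$ satisfies $d(U)=2k-2\le\opt$. Let $S$ and $T$ satisfy the conclusion of Theorem~\ref{thm:structure}, so that a minimum $(S,T)$-terminal cut costs $2k-2$. If $S$ missed a vertex $v\in M$, then $U\setminus\{v\}$ would define an $(S,T)$-terminal cut of the same cost, with $\delta(U\setminus\{v\})\ne\delta(U)$. So $M\subseteq S$.
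\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Deterministic enumeration of minimum $k$-cut-sets, and the structural theorems behind it, all follow from the count in Lemma~\ref{lem:count}. We end with two questions.
\begin{enumerate}
\item The algorithm chooses terminals separately for each part of an optimum partition, so it uses $O(k^2)$ terminals in all. Is there a single set of $O(k)$ terminals that is a witness for every part? This would give exponent $O(k)$ without recursion.
\item \hkcut is a special case of partitioning a set into $k$ non-empty parts so as to minimize the sum of a submodular function over the parts. Liu, Shi, and Xu \cite{LSX26} recently solved that problem in polynomial time for $k=5$. Lemma~\ref{lem:count} is proved one hyperedge at a time and does not apply in that setting. Is there a substitute that works for every fixed $k$?
\end{enumerate}

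\end{document}
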